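# A short proof of the Zakharov limit of the Euler–Maxwell equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Texier proved a stability theorem for large oscillating solutions of singular quasilinear systems and used it to derive the Zakharov equations from the two-fluid Euler–Maxwell system. We prove both results, with the same norms, thresholds and rates, from two coupled differential inequalities. No paradifferential calculus is needed.

## 1. Introduction

Fix $\theta,\alpha>0$. Throughout, $\varepsilon$ is small, constants are independent of $\varepsilon$, and
$$\tau=t/\varepsilon^2,\qquad \partial_\tau=\varepsilon^2\partial_t,\qquad \Lambda=\langle\varepsilon D\rangle,\qquad \|w\|=\|w\|_{L^2},\qquad \|w\|_s=\|\Lambda^sw\|.$$
In the scaling of [T], the Euler–Maxwell system for $u=(B,E,v_e,n_e,v_i,\alpha n_i)$ on $\mathbb R^3$ is
$$
\begin{aligned}
&\partial_\tau B+\varepsilon\nabla\times E=0,\\
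&\partial_\tau E-\varepsilon\nabla\times B=e^{\varepsilon n_e}v_e-\varepsilon\theta^{-1}e^{\varepsilon n_i}v_i,\\
&\partial_\tau v_e+\varepsilon^2\theta\, v_e\cdot\nabla v_e+\varepsilon\theta\nabla n_e=-E-\varepsilon\theta\, v_e\times B,\\
&\partial_\tau n_e+\varepsilon^2\theta\, v_e\cdot\nabla n_e+\varepsilon\theta\nabla\cdot v_e=0,\\
&\partial_\tau v_i+\varepsilon^3v_i\cdot\nabla v_i+\varepsilon^2\alpha^2\nabla n_i=\varepsilon\theta^{-1}(E+\varepsilon^2v_i\times B),\\
&\partial_\tau n_i+\varepsilon^3v_i\cdot\nabla n_i+\varepsilon^2\nabla\cdot v_i=0.
\end{aligned}\tag{EM}
$$
Take data $a^\varepsilon=(\varepsilon B^0,E^0,v^0,0,\varepsilon V^0,0)$, with $B^0,E^0,v^0,V^0\in H^\sigma$ and $\nabla\cdot B^0=\nabla\cdot E^0=0$. The limit system is
$$
-2i\partial_t\psi+\Delta_e\psi-\theta^{-2}\psi=n\psi+i\theta\,\psi\times\beta,\qquad \partial_t^2n-(1+\alpha^2)\Delta n=\Delta|\psi|^2. \tag{Z}
$$
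Here $\Delta_e=\theta^2\nabla\nabla\cdot-\nabla\times\nabla\times$ and $\beta=B^0-\nabla\times v^0$. The initial conditions are
$$\psi=\tfrac12(E^0-iv^0),\qquad n=0,\qquad \partial_tn=-\nabla\cdot(V^0+v^0/\theta).$$
For fully polarized data, $B^0=\nabla\times v^0$ and $V^0=-v^0/\theta$, we have $\beta=0$, and (Z) is the vector Zakharov problem of [T]. Let $T^*$ be the lifespan of the solution of (Z).

**Theorem A.** *Let $s>5/2$, $k>9/2$ and $T<T^*$, and let $\sigma$ be large enough in terms of $s$ and $k$. There is a WKB solution $u_a$ of (EM) on $[0,T]$, with $u_a(0)=a^\varepsilon$, that has the following property. Let $\|\varphi^\varepsilon\|_s\le C$, with the magnetic component of $\varphi^\varepsilon$ divergence free. Then for small $\varepsilon$, (EM) has a unique solution $u\in C([0,T];H^s)$ with datum $a^\varepsilon+\varepsilon^k\varphi^\varepsilon$, and*
$$\sup_{[0,T]}\|u-u_a\|_s\le C\varepsilon^{k-1}.$$
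*Moreover, with $E_Z=e^{i\tau}\psi+e^{-i\tau}\bar\psi$, uniformly on $[0,T]\times\mathbb R^3$,*
$$|E-E_Z|+|n_i-\varepsilon n|+|n_e-\varepsilon n+\varepsilon\theta\nabla\cdot E_Z|\le C\varepsilon^2 .$$

This is [T, Theorems 1.2 and 3.1], in the numbering of the arXiv version. We have kept two terms that occur in the expansion of [T, §3.1] but not in its final statement. One is the oscillating part of $n_e$. The other is $\beta$, which is nonzero for the datum with $B^0=V^0=0$ printed there unless $\nabla\times v^0=0$.

Theorem A follows from a general stability theorem, Theorem B. Section 5 deduces from Theorem B the general theorem of [T] (Theorems 1.1 and 2.15), with its hypotheses read as its proof uses them. It also shows that the literal reading is false.

**Previous results.** The limit was derived formally in [T0] and justified for Klein–Gordon–wave models in [CEGT]. The only proof for (EM) that I know is Texier's. The later stability results [LT, LZ] concern semilinear systems, and [BC] treats a different scaling. Texier paralinearizes the equation, projects it on solution-dependent eigenspaces, rescales it, and conjugates it by three successive normal forms. The last one is not smooth in frequency and needs its own symbolic calculus.

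**What is new.** The contribution is the proof.

- The equation is never conjugated. An energy inequality controls the error in terms of its low-frequency acoustic part. Integration by parts in time controls that part, in $L^2$ only.
- Nonsmooth multipliers are never commuted with anything. The calculus therefore reduces to one commutator lemma, proved by Young's inequality.
- For (EM), transparency follows by counting orders of vanishing, and the WKB solution comes from periodic averaging in $\varepsilon^2$.

Several ideas are borrowed. Transparency comes from [JMR]. The weight $1/\varepsilon$ on the acoustic part and the weight $\lambda/\mu$ in §4.3 are Texier's. Placing a normal form inside the energy is the modified energy method [HITW, D]. Separating variables in symbols is a classical device [CM].

## 2. The stability theorem

Let $x\in\mathbb R^d$ and $s>1+d/2$. Let $S^m$ be the class of smooth matrix symbols $a(\varepsilon,v,\xi)$ of order $m$ in $\xi$, with all $(\varepsilon,v)$-derivatives of the same order, locally uniformly in $v$. We quantize by $\operatorname{op}(f(x)g(\xi))=f\,g(\varepsilon D)$, and write $g$ for $g(\varepsilon D)$.

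We use two conventions for symbols $a(t,x,\xi)$.

- We write $a=O(\varepsilon^j)$ if $a=\sum f_l(t,x)g_l(\xi)$ with $\sum|f_l|_\infty|g_l|_\infty\le C\varepsilon^j$. Then $\operatorname{op}(a)$ has norm $O(\varepsilon^j)$ on $L^2$. For a sum of boundedly many products this is just the pointwise bound, as one sees by using an Auerbach basis of the span of the $f_l$.
- An *amplitude* is a sum of boundedly many products $f(t,x)g(\xi)$, with $f,\partial_tf$ bounded in $H^s$ and $g$ bounded and measurable.

Consider a real system
$$\partial_\tau u+\operatorname{op}(A(\varepsilon,\varepsilon u))u=\varepsilon\operatorname{op}(\mathcal B(u))u+\varepsilon^2G^\varepsilon(u).\tag{1}$$
Here $A\in S^1$ is skew-hermitian, $\mathcal B\in S^0$ is linear in $u$, and $G^\varepsilon$ is smooth uniformly in $\varepsilon$, with $G^\varepsilon(0)=0$. Put $A_0=A(\varepsilon,0,\xi)$ and $\operatorname{ad}X=A_0X-XA_0$.

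**(H0) Approximate solution.** On $[0,T]$, the function
$$u_a=\sum_{p\in R}e^{ip\tau}u_p+\varepsilon v_a$$
solves (1) up to $O(\varepsilon^{k+2})$ in $\|\cdot\|_s$. The set $R=-R\subset\mathbb R\setminus\{0\}$ is finite, and $u_p,\partial_tu_p,v_a,\partial_\tau v_a$ are bounded in $H^{s+2}$.

The linearization of (1) at $u_a$ is $(\partial_\tau+A_0)w=\varepsilon\operatorname{op}(L)w$, where
$$L=\Gamma-\varepsilon^{-1}\big(A(\varepsilon,\varepsilon u_a)-A_0\big),$$
$$\operatorname{op}(\Gamma)w=\operatorname{op}(\mathcal B(u_a))w+\operatorname{op}(\mathcal B(w))u_a-\operatorname{op}\big(\partial_vA(\varepsilon,\varepsilon u_a)\cdot w\big)u_a+\varepsilon (G^\varepsilon)'(u_a)w .$$
Define $\Gamma_p$ by dropping the last term, evaluating $\partial_vA$ at $v=0$, and replacing $u_a$ by $u_p$. Let $L_p=\Gamma_p-\partial_vA(\varepsilon,0)\cdot u_p$. Then
$$\Gamma=\sum e^{ip\tau}\Gamma_p+O(\varepsilon),\qquad L=\sum e^{ip\tau}L_p+O(\varepsilon)\langle\xi\rangle .$$

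**(H1) Nonresonance.** There are orthogonal projectors $P_0,\dots,P_\ell\in S^0$, depending on $(\varepsilon,\xi)$, that sum to $1$ and commute with $A_0$. They split the eigenvalues of $A_0/i$ into groups. Group $0$ is called *slow* and the others *fast*. Put $P=P_0$ and $Q=1-P$. We assume that $A_0P\in\varepsilon S^1$ and that, for some $c>0$ and $0<r_0<r_1$:

- (a) $|\lambda-\lambda'+p|\ge c\langle\xi\rangle$ for $p\in R$ and $\lambda,\lambda'$ in different groups, unless one of them is slow and $|\xi|<r_0$;
- (b) $|\lambda-q|\ge c$ for $\lambda$ fast, $q\in R+R$ and $|\xi|\le r_1$.

**(H2) Symmetrizer.** There is a hermitian $\Sigma\in S^0$ with $\Sigma(\varepsilon,0,\xi)\ge c$ such that $(\Sigma A+A^*\Sigma)(\varepsilon,\varepsilon u,\xi)$ and all its $u$-derivatives are $O(\varepsilon^2)$, uniformly in $\xi$ and in bounded $u$. At $v=0$,
$$P_j\,\partial_v\Sigma\,P_j=O(\varepsilon),\qquad P_j(\Sigma\Gamma+\Gamma^*\Sigma)P_j=O(\varepsilon).$$
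For $j=0$ this is required only where $|\xi|\ge r_0$.

**(H3) Transparency.** Let $b=P(L-i\varepsilon\nabla_\xi P\cdot\nabla_xL)$. On $|\xi|\le r_1$,
$$bQ=\sum_{p\in R}e^{ip\tau}b_p+\varepsilon(\partial_\tau+\operatorname{ad})X+O(\varepsilon^2).$$
Here $b_p=Pb_pQ$, and $(\varepsilon^2+ip+\operatorname{ad})^{-1}b_p$ is an amplitude. The symbol $X=PX$ is a finite sum of products with $X,\partial_\tau X=O(1)$.

The condition on $b_p$ is Texier's: its block between a slow eigenvalue $\lambda$ and a fast eigenvalue $\lambda'$ has size $\varepsilon^2+|\lambda-\lambda'+p|$. The term $X$ absorbs second harmonics. Indeed, if $q\in R+R$ and $a=PaQ$ is an amplitude, then by (H1b)
$$e^{iq\tau}a=(\partial_\tau+\operatorname{ad})\big[e^{iq\tau}(iq+\operatorname{ad})^{-1}a\big]+O(\varepsilon^2).\tag{2}$$

**Theorem B.** *Assume (H0)–(H3) with $k>3+d/2$, and let $\|\varphi^\varepsilon\|_s\le C$. For small $\varepsilon$, (1) has a unique solution $u\in C([0,T];H^s)$ with datum $u_a(0)+\varepsilon^k\varphi^\varepsilon$, and $\sup_{[0,T]}\|u-u_a\|_s\le C\varepsilon^{k-1}$.*

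## 3. Proof of Theorem B

We use three classical facts.

- Local well-posedness [K]: for fixed $\varepsilon$, the symmetric hyperbolic system (1) has a unique local solution in $CH^s\cap C^1H^{s-1}$. It continues as long as its $H^s$ norm stays bounded.
- Moser's inequality: for $r\ge0$ and smooth $F$, $\|F(u)-F(0)\|_{H^r}\le C(|u|_\infty)\|F\|_{C^{\lceil r\rceil+2}}\|u\|_{H^r}$.
- For $r>d/2$, $\|\hat w\|_{L^1}\le C\varepsilon^{-d/2}\|w\|_r$ and $\|ww'\|_r\le C\varepsilon^{-d/2}\|w\|_r\|w'\|_r$.

### 3.1. Commutators

Let $s_0=\min(s,2+d/2)$ and $|f|_*=\|f\|_{H^{s_0}}+\varepsilon^{s-s_0}\|f\|_{H^s}$.

**Lemma.** *Let $f(x)$ be scalar and let $g(\xi)$ be a multiplier.*

1. $\|[g,f]w\|\le C\varepsilon|\nabla g|_\infty|f|_*\|w\|$.
2. $\|[g,f]w+i\varepsilon\operatorname{op}(\nabla f\cdot\nabla g)w\|\le C\varepsilon^2|\nabla^2g|_\infty\|f\|_{H^{s+1}}\|w\|$.
3. $\|[\Lambda^s,f]w\|\le C\varepsilon|f|_*\|w\|_{s-1}$. *In particular,* $\|fw\|_s\le C|f|_*\|w\|_s$.

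*Proof.* In Fourier variables, $[g,f]$ has kernel $(g(\varepsilon\eta+\varepsilon\eta')-g(\varepsilon\eta))\hat f(\eta')$, where $\eta$ is the frequency of $w$. Taylor's formula and Young's inequality give 1 and 2.

For $g=\langle\xi\rangle^s$, the difference is at most $C\varepsilon|\eta'|\langle\varepsilon\eta\rangle^{s-1}+C|\varepsilon\eta'|^s$. The first term is treated as in 1. The second contributes at most
$$C\varepsilon^s\|f\|_{H^s}\|\hat w\|_{L^1}\le C\varepsilon^{s_0-d/2}|f|_*\|w\|_{s-1},$$
and $s_0-d/2>1$. ∎

Call a symbol *separated of order $m$* if it equals $\sum(c_l+f_l(x))g_l(\xi)$ with constants $c_l$, and $\sum(|c_l|+|f_l|_*)\,|g_l|$ is bounded for each seminorm $|\cdot|$ of $S^m$.

If $a\in S^m$ and $|u|_*\le C$, then $a(\varepsilon,u(x),\xi)$ is separated. To see this, cut $a$ off in $v$ and expand it in a Fourier series in $v$ on a large cube. The coefficients decay rapidly in $S^m$, while Moser's inequality bounds the exponentials of $u$ polynomially.

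If $a,a'$ are separated, one of order $0$ and one of order $1$, then on $L^2$
$$\operatorname{op}(a)\operatorname{op}(a')=\operatorname{op}(aa')+O(\varepsilon),\qquad \operatorname{op}(a)^*=\operatorname{op}(a^*)+O(\varepsilon).\tag{3}$$
This follows termwise from part 1 and the identity $[g,f]g'=[gg',f]-g[g',f]$. If each symbol is a multiplier plus $\varepsilon$ times a separated symbol, the errors in (3) are $O(\varepsilon^2)$.

### 3.2. The error equation

Put $w=u-u_a$ and $\delta=\|w\|_s+\varepsilon^{k-1}$. We work on the maximal subinterval $[0,T_\varepsilon)$ of $[0,T]$ on which
$$\delta\le\varepsilon^{2+d/2}.\tag{4}$$
There $|w|_*\le C$ and $\|\langle\varepsilon\eta\rangle\hat w\|_{L^1}\le C\varepsilon^2$.

Subtract the equations for $u$ and $u_a$ and apply Taylor's formula. The remainders are quadratic in $w$, involve no derivative of $w$, and carry a factor $\varepsilon$. Their norms are thus at most $C\varepsilon^{1-d/2}\|w\|_s^2\le C\varepsilon^3\delta$. The residual of $u_a$ obeys the same bound. Hence, with $\mathbb A=A(\varepsilon,\varepsilon u)-\varepsilon\Gamma$,
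$$\|\partial_\tau w+\operatorname{op}(\mathbb A)w\|_s\le C\varepsilon^3\delta .\tag{5}$$
In particular, $|\partial_\tau w|_\infty\le C\varepsilon^2$.

Fix a real cutoff $\chi\in C_c^\infty(|\xi|<r_1)$ equal to $1$ near $|\xi|\le r_0$, and set
$$y=\chi w,\qquad z=Py .$$

### 3.3. The energy inequality

The symbol $\mathbb A-A_0$ is $\varepsilon$ times a separated symbol of order 1. By (5) and part 3 of the Lemma, $W=\Lambda^sw$ satisfies
$$\|\partial_\tau W+\operatorname{op}(\mathbb A)W\|\le C\varepsilon^2\delta.$$
Since $\partial_\tau u=\sum ip\,e^{ip\tau}u_p+O(\varepsilon)$ in $L^\infty$, (H2) gives, for $\Sigma=\Sigma(\varepsilon,\varepsilon u)$,
$$\partial_\tau\Sigma-\Sigma\mathbb A-\mathbb A^*\Sigma=\varepsilon H+O(\varepsilon^2).$$
Here $H=\sum e^{ip\tau}H_p$, and $H_p=ip\,\partial_v\Sigma\cdot u_p+\Sigma\Gamma_p+\Gamma_{-p}^*\Sigma$ is evaluated at $v=0$. Define
$$K=\sum_pe^{ip\tau}(ip+\operatorname{ad})^{-1}\Big[\sum_{\substack{j,j'\ge1\\ j\ne j'}}P_jH_pP_{j'}+(1-\chi)(PH_pQ+QH_pP)\Big].$$
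By (H1a), $ip+\operatorname{ad}$ is elliptic of order 1 on each of these blocks, where that block is nonzero. So $K$ is separated of order $-1$. By (H2), the diagonal blocks of $H$ are $O(\varepsilon)$, except for $\chi PHP$. Therefore $\widetilde\Sigma=\Sigma(\varepsilon,\varepsilon u)-\varepsilon K$ satisfies
$$
\begin{aligned}
\partial_\tau\widetilde\Sigma-\widetilde\Sigma\mathbb A-\mathbb A^*\widetilde\Sigma&=\varepsilon H-\varepsilon(\partial_\tau+\operatorname{ad})K+O(\varepsilon^2)\\
&=\varepsilon\chi(PH+QHP)+O(\varepsilon^2).
\end{aligned}
$$

Let $\mathcal E=\operatorname{Re}(\operatorname{op}(\widetilde\Sigma)W,W)$, which is comparable to $\|w\|_s^2$. By (3), $\partial_\tau\mathcal E$ is the real part of the quadratic form of the last symbol, up to $O(\varepsilon^2\delta^2)$. The differentiation is justified as usual by mollifying $W$. Since $\|\chi PW\|\le C\|z\|$, we obtain
$$\partial_\tau\mathcal E\le C\varepsilon^2\delta^2+C\varepsilon\,\delta\|z\|.\tag{6}$$

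### 3.4. The low-frequency slow part

Remainders are now measured in $L^2$. In (5), replacing $A(\varepsilon,\varepsilon u)$ by $A(\varepsilon,\varepsilon u_a)$ costs $C\varepsilon|w|_\infty\|w\|_1\le C\varepsilon^3\delta$. Applying $\chi$ and part 2 of the Lemma gives
$$(\partial_\tau+A_0)y=\varepsilon\operatorname{op}(L)y-i\varepsilon^2\sum_pe^{ip\tau}\operatorname{op}(\nabla_xL_p\cdot\nabla\chi)w+O(\varepsilon^3\delta).\tag{7}$$

Let $A_s=\chi_1A_0P$, where $\chi_1$ is a real cutoff equal to $1$ on $|\xi|\le r_1$. This multiplier is skew-adjoint, and it and its gradient are $O(\varepsilon)$. Put $\mathcal D=\partial_\tau+A_s$.

We write NR for any finite sum of terms $e^{i\omega\tau}M(t)\,g\,w$ in which $M$ and $\partial_tM$ are uniformly bounded operators on $L^2$ and
$$(\omega,g)=(p,\partial_{\xi_j}\chi)\text{ with }p\in R,\qquad\text{or}\qquad(\omega,g)=(q,\chi Q)\text{ with }q\in R+R .$$
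By (H1), $(i\omega-A_0)^{-1}g$ is a bounded multiplier with compact support. Since $\partial_\tau w=-A_0w+O(\varepsilon\delta)$, each such term is a time derivative up to a small error:
$$e^{i\omega\tau}Mgw=\mathcal D\big[e^{i\omega\tau}M(i\omega-A_0)^{-1}gw\big]+O(\varepsilon\delta).\tag{8}$$
Nothing more is required of the operator $M$.

Next write $L=PL+QL$. Part 2 of the Lemma and the identity $(\nabla P)Q=P\nabla P$ give $P\operatorname{op}(L)y=P\operatorname{op}(b)y+O(\varepsilon^2\delta)$. Thus (7) yields
$$\mathcal Dz=\varepsilon P\operatorname{op}(b)y+\varepsilon^2\mathrm{NR}+O(\varepsilon^3\delta).\tag{9}$$

On $|\xi|\le r_1$ let
$$\nu_p=(\varepsilon^2+ip+\operatorname{ad})^{-1}(b_p+PL_pP),\qquad \nu=\sum_pe^{ip\tau}\nu_p,$$
and extend $\nu$ and $X$ by zero. Each $\nu_p=P\nu_p$ is an amplitude, by (H3) and because $p\neq0$ while $A_0P=O(\varepsilon)$. By (H3) again,
$$b=(\partial_\tau+\operatorname{ad})(\nu+\varepsilon X)+O(\varepsilon)P+O(\varepsilon^2)\quad\text{on }|\xi|\le r_1.\tag{10}$$

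Let $N=P\operatorname{op}(\nu+\varepsilon X)$. Composition with $A_0$ on the right is exact. On the left, $A_s$ has to pass only the $x$-dependent factors of $\nu$, which costs $O(\varepsilon^2)$ by part 1 of the Lemma. Both $\varepsilon A_s\operatorname{op}(X)$ and $\varepsilon A_0X$ are $O(\varepsilon^2)$. So (10) gives
$$\mathcal D(Ny)=P\operatorname{op}(b)y+N(\partial_\tau+A_0)y+O(\varepsilon\|z\|+\varepsilon^2\delta).\tag{11}$$
By (7) and $y=z+\chi Qw$,
$$N(\partial_\tau+A_0)y=\varepsilon\sum_{p,p'}e^{i(p+p')\tau}P\operatorname{op}(\nu_p)\operatorname{op}(\chi_1L_{p'})\,\chi Qw+O(\varepsilon\|z\|+\varepsilon^2\delta),$$
and the double sum is NR. Subtracting $\varepsilon$ times (11) from (9), we get
$$\mathcal D(z-\varepsilon Ny)=\varepsilon^2\mathrm{NR}+O(\varepsilon^2\|z\|+\varepsilon^3\delta).$$
Removing the NR terms by (8) produces a function $\zeta$ with
$$\|\zeta-z\|\le C\varepsilon\delta,\qquad \|\mathcal D\zeta\|\le C\varepsilon^2(\|z\|+\varepsilon\delta).\tag{12}$$

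### 3.5. Conclusion

Let $\mathcal F=\mathcal E+\varepsilon^{-2}\|\zeta\|^2+\varepsilon^{2k-2}$. By (12), $\mathcal F$ is comparable to $\delta^2+\varepsilon^{-2}\|z\|^2$, so $\mathcal F(0)\le C\varepsilon^{2k-2}$. Since $A_s$ is skew-adjoint, (6) and (12) give $\partial_\tau\mathcal F\le C\varepsilon^2\mathcal F$, that is,
$$\partial_t\mathcal F\le C\mathcal F.$$
Hence $\delta\le C\varepsilon^{k-1}$ on $[0,T_\varepsilon)$. Because $k-1>2+d/2$, this strictly improves (4) for small $\varepsilon$. The solution and the bound therefore extend to $[0,T]$. ∎

## 4. Proof of Theorem A

### 4.1. The approximate solution

Put $h=\varepsilon^2$, $v=v_e$ and $(B,n_e,v_i,n_i)=\varepsilon(\tilde B,\tilde n,V,n)$. Take as unknown $Y=(\psi,\beta,\gamma,m,n)$, where
$$\psi=\tfrac12e^{-i\tau}(E-iv),\quad \beta=\tilde B-\nabla\times v,\quad \gamma=\tilde n-n+\theta\nabla\cdot E,\quad m=V+v/\theta .$$
Let $\Xi=\nabla(\tfrac12|v|^2+\tilde n)+v\times\beta$. The singular terms cancel, and (EM) becomes
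$$
\begin{aligned}
&2\partial_t\psi=e^{-i\tau}\big(\nabla\times\tilde B+\tilde nv-V/\theta+i\theta\,\Xi\big)+O(h),\\
&\partial_t\beta=\theta\nabla\times(v\times\beta),\qquad\quad \partial_t\gamma=\theta\tilde n\,\nabla\cdot v+O(h),\\
&\partial_tm=-\Xi-\alpha^2\nabla n+O(h),\qquad \partial_tn=-\nabla\cdot V+O(h).
\end{aligned}
$$
This has the form $\partial_tY=F(h,t/h,Y)$, where $F$ is $2\pi$-periodic in $\tau$ and smooth in $h$, in $Y$ and in finitely many derivatives of $Y$.

Insert $E=e^{i\tau}\psi+\text{c.c.}$ and $v=ie^{i\tau}\psi+\text{c.c.}$, and average in $\tau$ at $h=0$. We find $\partial_t\beta=\partial_t\gamma=0$ and
$$
\begin{gathered}
-2i\partial_t\psi+(\Delta_e-\theta^{-2})\psi=f:=(n+\gamma)\psi+i\theta\,\psi\times\beta,\\
\partial_tn+\nabla\cdot m=0,\qquad \partial_tm+(1+\alpha^2)\nabla n=g:=-\nabla(|\psi|^2+\gamma).
\end{gathered}\tag{13}
$$
Our data have $\gamma=0$, so this is (Z).

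We solve (13) as in [OT], by differentiating the Schrödinger equation in $t$. Since $\theta^{-2}-\Delta_e$ is positive and elliptic,
$$\|\psi\|_{H^{r+1}}+\|\partial_t\psi\|_{H^{r-1}}\lesssim\|\psi(0)\|_{H^{r+1}}+\|f(0)\|_{H^{r-1}}+\int_0^t\|\partial_tf\|_{H^{r-1}}.$$
The acoustic equations give
$$\|(n,m)\|_{H^r}+\|\partial_tn\|_{H^{r-1}}\lesssim\|(n,m)(0)\|_{H^r}+\int_0^t\|g\|_{H^r}.$$
For $r>5/2$, $H^{r-1}$ is an algebra. So the map $\psi\mapsto(n,m)\mapsto\psi$, with the data fixed, is a contraction on a ball of $CH^{r+1}\cap C^1H^{r-1}$ for short times. Taking $r=\sigma-1$ gives a solution $Y_0$ on a maximal interval $[0,T^*)$.

The same iteration solves the linearization of (13) at $Y_0$ with regular sources, after $\beta$ and $\gamma$ have been found by integration. In that case the time step is independent of the solution, so the solution exists on all of $[0,T]$.

Now seek $Y=\sum_{j\le j_*}h^jY_j(t,\tau,x)$, periodic in $\tau$. The equations are
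$$\partial_\tau Y_{j+1}+\partial_tY_j=F_j,$$
where $F_0=F(0,\tau,Y_0)$ and, for $j\ge1$, $F_j-\partial_YF(0,\tau,Y_0)Y_j$ depends only on $Y_0,\dots,Y_{j-1}$. Equation $j-1$ determines the mean-free part of $Y_j$. The mean of equation $j$ is the linearization of (13) for the mean of $Y_j$, with a known source. We choose its datum so that $Y_j=0$ at $t=\tau=0$. Each $\beta_j$ is divergence free, because the right side of its equation is a curl.

Each step costs finitely many derivatives, so any order $j_*$ is reached if $\sigma$ is large. Take $2j_*\ge k$ and return to the original variables. This gives $u_a$ satisfying (H0) with $R=\{\pm1\}$, $u_a(0)=a^\varepsilon$ and a divergence-free magnetic field. Moreover,
$$
\begin{gathered}
u_a=e^{i\tau}u_1+e^{-i\tau}\bar u_1+\varepsilon u_0+O(\varepsilon^2)\quad\text{in }H^{s+2},\\
u_1=(i\varepsilon\nabla\times\psi,\ \psi,\ i\psi,\ -\varepsilon\theta\nabla\cdot\psi,\ -i\varepsilon\psi/\theta,\ 0),\qquad u_0=(\beta,0,0,n,m,\alpha n).
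\end{gathered}\tag{14}
$$

### 4.2. Nonresonance

Write (EM) in the form (1). The linear and convective terms go into $A$, which is then affine in $v$. The bilinear term is $(0,n_ev_e,-\theta v_e\times B,0,0,0)$. The rest is $G^\varepsilon$, and (14) gives $(G^\varepsilon)'(u_a)=O(\varepsilon)$.

The matrix $A$ preserves the *transverse* subspace (vector components orthogonal to $\xi$) and the *longitudinal* subspace (components parallel to $\xi$, and the densities). At $\varepsilon=0$, the nonzero eigenvalues of $A_0/i$ are
$$\pm\lambda=\pm\langle\xi\rangle\ \text{ (transverse, double)},\qquad \pm\mu=\pm\langle\theta\xi\rangle\ \text{ (longitudinal)}.$$
The zero, positive and negative groups are separated by $c\langle\xi\rangle$, and $A_0-A_0|_{\varepsilon=0}\in\varepsilon S^1$. Riesz's formula therefore gives projectors $P,P_+,P_-\in S^0$ for small $\varepsilon$, with $A_0P\in\varepsilon S^1$. Choose $r_1$ so that $\lambda,\mu\le3/2$ on $|\xi|\le r_1$, and put $r_0=r_1/2$. Then (H1) holds, since $\lambda,\mu\ge1$ with equality only at $\xi=0$.

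In the bilinear term we replace $B$ by $\pi(\varepsilon D)B$. Here $\pi=1-(1-\chi_0)\,\xi\otimes\xi/|\xi|^2$, and $\chi_0\in C_c^\infty(|\xi|<r_0)$ is real, even, and equal to $1$ near $0$. Both systems propagate $\nabla\cdot B=0$, and they coincide under this constraint.

### 4.3. The symmetrizer

Let $\Sigma$ be $1$ on the transverse subspace and $\kappa=\lambda/\mu$ on the longitudinal one. It lies in $S^0$, because $(\kappa-1)/|\xi|^2$ is smooth. It is independent of $v$ and commutes with $A$, so only the last condition of (H2) needs checking. It suffices to check it at $\varepsilon=0$.

Let $U=ie^{i\tau}\psi+\text{c.c.}$, a real vector. For $w=(B,E,v_e,n_e,\dots)\in\mathbb C^{14}$, we must show that
$$(\Gamma w,\Sigma w)=n_e\,U\cdot(\bar E_\perp+\kappa\bar E_\parallel)-\theta\,(U\times\pi B)\cdot(\bar v_{e\perp}+\kappa\bar v_{e\parallel})$$
is purely imaginary on the range of each projector.

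On the range of $P$ we have $E=-i\theta\xi n_e$ and $v_e=-i\xi\times B$. For $|\xi|\ge r_0$ we have $\pi B=B_\perp$, and the form equals
$$i\theta\,(U\cdot\xi)\big(\kappa|n_e|^2-|B_\perp|^2\big),$$
which is imaginary.

On the range of $P_\pm$, for one choice of sign,
$$B=i\xi\times v_e,\qquad n_e=-i\theta\,\xi\cdot E,\qquad E_\perp=\mp i\lambda v_{e\perp},\qquad v_{e\parallel}=\pm i\mu E_\parallel .$$
Then $U\times B=i(U\cdot v_{e\perp})\xi-i(U\cdot\xi)v_{e\perp}$, and the real part of the form is
$$\pm\theta\,(\lambda-\kappa\mu)\operatorname{Re}\big[(\xi\cdot E)(U\cdot\bar v_{e\perp})\big]=0 .$$
This proves (H2).

For transverse and longitudinal waves of opposite signs, the factor would be $\lambda+\kappa\mu$. So this weight does not symmetrize the whole fast block, contrary to [T, §3.2.3]. Those interactions are nonresonant, which is why (H1) allows several fast groups.

### 4.4. Transparency

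Let $|\xi|\le r_1$, and write $O_j$ for $(\varepsilon+|\xi|)^j$ times an amplitude. Let $J$ be the coordinate projection on $(E,v_e)$. Then $Q=J$ at $(\varepsilon,\xi)=(0,0)$, so $|Q-J|\le C(\varepsilon+|\xi|)$.

Write $u_p=(B',E',v',n',\dots)$. The $E$, $v_e$ and $n_e$ components of $L_pw$ are, respectively,
$$
\begin{gathered}
n'v_e+n_ev',\\
-\theta\big[i(v'\cdot\xi)v_e+\varepsilon v_e\cdot\nabla v'+v'\times\pi B+v_e\times B'\big],\\
-\theta\big[i(v'\cdot\xi)n_e+\varepsilon v_e\cdot\nabla n'\big].
\end{gathered}
$$
The other components are $\varepsilon^2$ times amplitudes. By (14), $B'$ and $n'$ carry a factor $\varepsilon$. We read off
$$L_pJ=O_1,\qquad (1-J)L_p=O_1,\qquad (1-J)L_pJ=O_2,$$
and the same holds for $\nabla_xL_p$. Consequently,
$$b_p:=P(L_p-i\varepsilon\nabla_\xi P\cdot\nabla_xL_p)Q=O_2.\tag{15}$$
Up to $O(\varepsilon^2)$, the rest of $bQ$ comes from $\varepsilon u_0$. It is covered by (2) with $q=0$.

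It remains to bound the phase from below. At $\xi=0$, $\partial_\varepsilon A_0$ only couples $E$ with $v_i$. Hence, in the slow–fast splitting at $\varepsilon=0$, the diagonal blocks of $A_0-A_0|_{\varepsilon=0}$ are $O(\varepsilon|\xi|)$. The off-diagonal blocks are $O(\varepsilon)$, and because of the spectral gap they move eigenvalues by only $O(\varepsilon^2)$. So for a slow eigenvalue $\lambda_s$ and a fast eigenvalue $\lambda_f$,
$$|\lambda_s-\lambda_f\pm1|\ge c|\xi|^2-C(\varepsilon^2+\varepsilon|\xi|)\ge\tfrac c2|\xi|^2-C'\varepsilon^2 .$$
Thus $(\varepsilon^2+ip+\operatorname{ad})^{-1}$ has norm at most $C(\varepsilon+|\xi|)^{-2}$ on matrices of the form $PaQ$. Together with (15), this proves (H3).

Theorem B now gives the first estimate of Theorem A. It follows that $|u-u_a|_\infty\le C\varepsilon^{k-5/2}\le C\varepsilon^2$, and (14) gives the second. ∎

## 5. Texier's general theorem

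This section is not needed for Theorems A and B. It uses the notation of [T, §2.4].

Theorem 2.15 of [T] is the conclusion of Theorem B under Assumptions 2.10–2.14 there. We take the symbol $\mathcal A$ to be skew-hermitian, its two spectral groups to be separated, and $\mathcal G^\varepsilon$ to be smooth in $\varepsilon$, as intended. The signs attached to $\sharp$ vary in [T], and we give the subprincipal term $\rho$ the sign dictated by composition. The proof in [T] also uses three facts that are not printed among its assumptions.

- **(R1)** The fast eigenvalues have modulus at least $c\langle\xi\rangle$. This is used in Proposition 2.16, where division by the phase gains one order.
- **(R2)** The symmetrizer $S$ is hermitian and commutes with $\operatorname{diag}(\Pi_0,\Pi_s)$ up to $O(\varepsilon)$. This is used in §2.5.6.
- **(R3)** Up to $O(\varepsilon^2)$, the coefficient $b^T=\partial_uB^{\mathtt r}(\varepsilon,0)\cdot u_a$ is the sum of its harmonics in $\mathcal R^*$, and the transparency bound applies to their $\xi$-dependent factors. This is used in Proposition 2.18 to define and bound $N^{(0)}$.

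**Read in this way, Theorem 2.15 is a special case of Theorem B.** Take $R=\omega\mathcal R^*$, $P=\Pi_s(\varepsilon,0)$ and $P_1=\Pi_0(\varepsilon,0)$. Take $r_1=c_l$ and $r_0$ slightly smaller.

Assumption 2.11 gives (H0). Assumptions 2.10 and 2.12 with (R1) give (H1), since the phases are Lipschitz in $\xi$.

For (H2), let $\Sigma=\Pi_0S_0\Pi_0+\Pi_sS_s\Pi_s$, where $S_0,S_s$ are the diagonal blocks of $S$. The conditions on $\Sigma A$ and $\Sigma\Gamma$ are compressions of those in Assumption 2.14. The condition on $\partial_v\Sigma$ follows from (R2) and $\Pi_j(\partial_v\Pi_j)\Pi_j=0$.

For (H3), put $X[f]=P(\partial_v\Pi_s\cdot f)Q$. Differentiating $[\Pi_s,A]=0$ gives $\operatorname{ad}X[f]=P(\partial_vA\cdot f)Q$. Our $\Gamma$ is Texier's $\mathcal B(u_a)+\varepsilon\mathcal D(u_a)$ up to $O(\varepsilon^2)$. Hence
$$bQ=b^T-(\partial_\tau+\operatorname{ad})X[u_a]+\varepsilon P\mathcal D(u_a)Q-\tfrac\varepsilon2P\,\partial_v^2A(u_a,u_a)\,Q+O(\varepsilon^2).$$
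Each term has the form required in (H3):

- For $b^T$, this is Assumption 2.13 with (R3).
- Up to $O(\varepsilon^2)$, $(\partial_\tau+\operatorname{ad})X[u_a]$ equals $\sum e^{ip\tau}(ip+\operatorname{ad})X[u_p]+\varepsilon(\partial_\tau+\operatorname{ad})X[v_a]$. The map $(\varepsilon^2+ip+\operatorname{ad})^{-1}(ip+\operatorname{ad})$ has norm at most 1.
- The third term is $O(\varepsilon^2)$ by Assumption 2.13.
- The fourth term is covered by (2). ∎

Condition (0-0) of Assumption 2.12 was not used. Also, in the normalization of [T], a residual of order $\varepsilon^k$ suffices in place of $\varepsilon^{k+3}$.

**Some condition like (R3) is unavoidable.** Let $\lambda(\xi)$ be smooth and radial, equal to $1$ for $|\xi|\le1$, strictly increasing beyond, and equal to $|\xi|$ for large $|\xi|$. Put $D_j=\partial_\tau+ij\lambda(\varepsilon D)$ and consider, in $\mathbb C^7=\mathbb R^{14}$,
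$$
\begin{gathered}
D_1a=0,\qquad D_3c=0,\qquad \partial_\tau s_1=0,\\
D_1f_1=\varepsilon as_1,\qquad D_3f_2=\varepsilon^2a^2f_1,\qquad \partial_\tau s_2=\varepsilon\bar cf_2,\qquad D_1f_3=\varepsilon as_2 .
\end{gathered}
$$
Let $\phi\ne0$ be real with $\hat\phi\in C_c^\infty$. For small $\varepsilon$, an exact solution $u_a$ is given by $a=\phi e^{-i\tau}$ and $c=\varepsilon\phi e^{-3i\tau}$, with all other components zero.

The printed assumptions hold along $u_a$, with $\mathcal R^*=\{\pm1\}$, $S=1$, and $1<c_l<c_m$ such that $\lambda(c_m)<2$. Indeed, the eigenvalues are $0,\pm\lambda,\pm3\lambda$, the projectors are constant, and the diagonal blocks of $\mathcal B(u_a)$ vanish. The only fast-to-slow coupling acts on $f_2$, whose phases have modulus at least $2$.

Yet the perturbation $s_1(0)=\varepsilon^k\phi$ gives, by four integrations,
$$f_3=\varepsilon^{k-2}\,\frac{t^4}{24}\,\phi^6e^{-i\tau},$$
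which violates the bound $C\varepsilon^{k-1}$. Condition (R3) excludes this example, and Theorem A is unaffected by it.

## References

- [BC] N. Besse, C. Cheverry, *The fast limit model associated with the Euler–Maxwell–two-fluid system*, arXiv:2607.00749.
- [CEGT] T. Colin, G. Ebrard, G. Gallice, B. Texier, *Justification of the Zakharov model from Klein–Gordon–wave systems*, Comm. Partial Differential Equations 29 (2004).
- [CM] R. Coifman, Y. Meyer, *Au delà des opérateurs pseudo-différentiels*, Astérisque 57 (1978).
- [D] W.-P. Düll, *Justification of the nonlinear Schrödinger approximation for a quasilinear Klein–Gordon equation*, arXiv:1602.08016.
- [HITW] J. Hunter, M. Ifrim, D. Tataru, T. K. Wong, *Long time solutions for a Burgers–Hilbert equation via a modified energy method*, Proc. Amer. Math. Soc. 143 (2015).
- [JMR] J.-L. Joly, G. Métivier, J. Rauch, *Transparent nonlinear geometric optics and Maxwell–Bloch equations*, J. Differential Equations 166 (2000).
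- [K] T. Kato, *Quasi-linear equations of evolution, with applications to partial differential equations*, Lecture Notes in Math. 448 (1975).
- [LT] Y. Lu, B. Texier, *A stability criterion for high-frequency oscillations*, arXiv:1307.4196.
- [LZ] Y. Lu, Z. Zhang, *Partially strong transparency conditions and a singular localization method in geometric optics*, arXiv:1412.7787.
- [OT] T. Ozawa, Y. Tsutsumi, *Existence and smoothing effect of solutions for the Zakharov equations*, Publ. RIMS 28 (1992).
- [T] B. Texier, *Derivation of the Zakharov equations*, Arch. Ration. Mech. Anal. 184 (2007); arXiv:math/0603092.
- [T0] B. Texier, *WKB asymptotics for the Euler–Maxwell equations*, Asymptot. Anal. 42 (2005).
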